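\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An exotic $5\RP$ from three torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mati\'c, \"Ozt\"urk, Reyes,
Stipsicz and Urz\'ua that $S^4$ contains a smoothly knotted but
topologically unknotted $5\RP$ with normal Euler number $6$. The surface
comes from complex conjugation on three copies of one flat torus bundle,
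joined by two symplectic sums.
\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation on $\CPb$ and on $\CP$ has quotient $S^4$
\cite{Kuiper,Massey2}. The fixed sets descend to projective planes $P_+$ and
$P_-$ in $S^4$, with normal Euler numbers $2$ and $-2$, and both complements
have fundamental group $\ZZ_2$. Connected sums of copies of $P_+$ and $P_-$
are called \emph{standard}. Thus the standard $5\RP$ with Euler number $6$ is
$P_-\#4P_+$, and its double branched cover is $\CP\#4\CPb$.

Finashin, Kreck and Viro \cite{FKV} found the first exotic surfaces in $S^4$.
These are copies of $10\RP$, distinguished by the smooth structures of their
double branched covers. Finashin \cite{Fin} reached $6\RP$ by equivariant
rational blow-down. Miyazawa \cite{Miy} later detected exotic copies of $\RP$
with a different tool, Real Seiberg--Witten theory. Our subject is the
following result of Mati\'c, \"Ozt\"urk, Reyes, Stipsicz and Urz\'ua.

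\begin{thm}[{\cite[Theorem 1.1]{MORSU}}]\label{thm:main}
The four-sphere contains a smooth surface $R\cong5\RP$ with normal Euler
number $6$ and $\pi_1(S^4-R)\cong\ZZ_2$ that is not smoothly isotopic to
$P_-\#4P_+$.
\end{thm}

As in \cite{MORSU}, it follows that the surface is exotic.

\begin{cor}
The surfaces $R$ and $P_-\#4P_+$ are isotopic topologically but not smoothly.
\end{cor}

\begin{proof}
Conway, Orson and Powell \cite[Theorem A]{COP} prove that a locally flat
$n\RP\subset S^4$ with group $\ZZ_2$ and Euler number $e$ is topologically
standard if $|e|<2n$. Here $6<10$.
\end{proof}

The proof in \cite{MORSU} starts from two chains of nine spheres in
$\CP\#22\CPb$, found by a computer search. It blows them down rationally,
follows the group of the branch surface through both operations, and
establishes exoticness by a further calculation with the two chains.

We give an independent proof which needs none of these steps. From three
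copies of a flat torus bundle we build a simply connected four-manifold $X$
with $b_2=4$, together with an involution whose quotient is $S^4$. The branch
surface $B$ is a copy of $4\RP$, one crosscap short of our goal, and we put
$R=B\#P_+$. The extra summand reduces the group of the complement to $\ZZ_2$,
so the group of $B$ never has to be computed. Exoticness follows from the
adjunction formula for a single symplectic surface of genus two.

The pattern of sums that defines $X$ is not new. It is that of the exotic
$\CP\#3\CPb$ of Akhmedov and Park \cite{AP}, in the form described by Akbulut
\cite{Akb}; see also Akhmedov \cite{Akh} and Baldridge and Kirk \cite{BK}. The
cyclic arrangement of three pieces appears in the pinwheels of Fintushel and
Stern \cite{FS}, and the test for exoticness is the one used in
\cite{Park,FPS}. Related equivariant constructions give free involutions on
small exotic manifolds \cite{BSS} and tori in $S^4$ with aspherical
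complements \cite{Bay}. What we add is an involution on the torus bundle for
which the fibre and the section are equivariantly diffeomorphic, so that the
pieces can be glued cyclically, and the identification of the resulting
quotient. Our gluing maps are dictated by this involution, so we prove simple
connectivity from scratch.

Section~\ref{sec:construction} constructs $X$ and shows that its quotient is
$S^4$. Section~\ref{sec:groups} computes the fundamental groups and deduces
Theorem~\ref{thm:main}, using the exoticness statement proved in
Section~\ref{sec:exotic}.

\section{Construction of the four-manifold and its involution}
\label{sec:construction}

All our involutions are denoted by $c$. On a four-manifold, $c$ will preserve
the orientation and fix a surface. The quotient is then a smooth oriented
four-manifold, and the projection is a double branched cover.

Put $\eta=e^{\pi i/6}$, $\zeta=\eta^2$, and
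\[
\Lambda=\ZZ\eta+\ZZ\bar\eta,\qquad E=\CC/\Lambda,\qquad
\theta(z)=\exp\bigl(\tfrac{2\pi i}{3}\im z\bigr).
\]
The lattice $\Lambda$ is invariant under conjugation. It is also invariant
under multiplication by $\zeta$, since $\zeta\bar\eta=\eta$ and
$\zeta\eta=i=\eta-\bar\eta$. Note that $\Lambda\cap i\RR=i\ZZ$,
$\theta(\eta)=\zeta$ and $\theta(\bar z)=\overline{\theta(z)}$. Conjugation on
$E$ fixes a single circle. The quotient $E/c$ is a M\"obius band, fibred in
intervals by $\re\colon E/c\to\RR/\re\Lambda$.

Our building block is
\[
N=(\CC\times E)/\Lambda,\qquad
\lambda\cdot(z,w)=(z+\lambda,\theta(\lambda)w),\qquad
c(z,w)=(\bar z,\bar w).
\]
It is a torus bundle over $E$ with a flat K\"ahler metric, so
$\chi(N)=\sigma(N)=0$. (As a smooth manifold it is the product of a circle
with $0$-surgery on the trefoil.) The fibre $F=\{z=0\}$ and the section
$T=\{w=0\}$ are invariant complex curves, which meet orthogonally at the single
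point $p=(0,0)$. The coordinates $w$ and $z$ identify them equivariantly with
$E$. With these identifications,
\begin{equation}\label{eq:piN}
\pi_1(N,p)=\pi_1(F)\rtimes\pi_1(T)=\Lambda\rtimes\Lambda,
\end{equation}
where $\lambda\in\pi_1(T)$ acts on $\pi_1(F)$ as multiplication by
$\theta(\lambda)$.

\begin{lem}\label{lem:block}
The quotient $N/c$ is diffeomorphic to $S^1\times S^3$. The core of the
M\"obius band $T/c$ generates its fundamental group, and the core of $F/c$ is
null-homotopic.
\end{lem}

\begin{proof}
Real translations of $z$ commute with $\Lambda$ and with $c$, so
$\re z\colon N/c\to\RR/\re\Lambda$ is a fibre bundle. Its fibre is $M/c$, where
\[
M=(i\RR\times E)\big/\bigl((z,w)\sim(z+i,\zeta^2w)\bigr).
\]
The involution preserves the tori $z=0$ and $z=i/2$ in $M$, and acts on them by
$w\mapsto\bar w$ and $w\mapsto\zeta^2\bar w$. The torus $z=i/4$ cuts $M/c$ into
two pieces, of which the first is
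\[
\bigl([-\tfrac14,\tfrac14]\times E\bigr)\big/\bigl((y,w)\sim(-y,\bar w)\bigr).
\]
The function $\re w$ fibres this piece over a circle. The fibre is the annulus
$[-\frac14,\frac14]\times(i\RR/i\ZZ)$ modulo $-1$, which is a disc. So the
first piece is a solid torus with meridian $i\in\Lambda=H_1(E)$. The second
piece has the same description in the coordinate $\zeta^{-1}w$, so it is a
solid torus with meridian $\zeta i=-\bar\eta$. As $i$ and $\bar\eta$ form a
basis of $\Lambda$, we get $M/c\cong S^3$.

An orientable $S^3$-bundle over a circle is trivial, by Cerf \cite{Cerf}. The
projection $\re z$ is a homotopy equivalence on $T/c$ and is constant on $F/c$,
which gives the last two claims.
\end{proof}

Let $S$ be a closed oriented surface with an orientation-reversing involution,
and let $D\subset\CC$ be a small closed disc about $0$. Let $c$ act on
$S\times D$ by $(s,u)\mapsto(cs,\bar u)$. Given equivariant,
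orientation-preserving embeddings of $S\times D$ in $X_1$ and $X_2$, remove the
interiors of their images and glue the boundaries by $(s,u)\mapsto(s,\bar u)$.
The resulting \emph{sum} $X_1\#_SX_2$ inherits an involution.

The maps $(s,u)\mapsto(u,s)$ and $(s,u)\mapsto(s,\theta(s)u)$ are such
embeddings of $E\times D$ in $N$, around $F$ and $T$ respectively. In each of
them the other torus appears as $\{0\}\times D$. Take three copies
$(N_j,F_j,T_j)$ of $(N,F,T)$, and form
\[
Y=N_1\#_EN_2\qquad\text{along } F_1=T_2 .
\]
The punctured tori left over from $T_1$ and $F_2$ join to an invariant surface
$\Sigma\subset Y$ of genus two and square zero. It consists of two copies of
$E-\operatorname{int}D$, glued along a circle $\delta$ by $u\mapsto\bar u$. We
call the copy in $T_1$ the \emph{first half} and the copy in $F_2$ the
\emph{second half}. The quotient $\Sigma/c$ is the boundary connected sum of
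two M\"obius bands, one for each half.

Next blow up $N_3$ at two fixed points of $c$ other than $p$, one on $F_3$ and
one on $T_3$. This gives a K\"ahler surface
\[
Z=N_3\#2\CPb
\]
with an involution. The proper transforms of $F_3$ and $T_3$ have square $-1$
and meet in the node $zw=0$ at $p$. Replace the node by
$zw=\varepsilon\beta(|z|^2+|w|^2)$, where $\varepsilon>0$ is small and $\beta$
is a real cut-off function equal to $1$ near $0$. The new surface is invariant
and has square $-1+2-1=0$. It is symplectic, because it is complex near $p$ and
$C^1$-close to a complex curve elsewhere. It consists of punctured copies of
$F_3$ and $T_3$, glued along the circle $|z|=|w|=\sqrt\varepsilon$ by
$w=\bar z$. We may therefore identify it equivariantly with $\Sigma$, taking
$F_3$ for the first half and $T_3$ for the second.

\begin{lem}\label{lem:nbhd}
\textup{(a)} Let $S$ be $E$ or $\Sigma$, of genus $g$. Then $(S\times D)/c$ is
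a four-ball with $g$ one-handles, which follow the cores of the $g$ M\"obius
bands of $S/c$.

\textup{(b)} In both $Y$ and $Z$, the surface $\Sigma$ has a tubular
neighbourhood equivariantly diffeomorphic to $\Sigma\times D$.
\end{lem}

\begin{proof}
Build $S/c$ from a half-disc by attaching $g$ twisted bands, one along each
core, and then a second half-disc, so that the two diameters make up the
boundary circle. Upstairs, $S$ consists of a disc $\Delta$, then $2g$ bands
exchanged in pairs, and a last disc $\Delta'$. The involution acts on each disc
as a reflection.

(a) The quotient $(\Delta\times D)/c$ is a four-ball, and each pair of bands
adds a one-handle. The four-ball $(\Delta'\times D)/c$ is then attached along
the three-ball $(\partial\Delta'\times D)/c$, which does not change the
manifold.

(b) The normal bundle is a Hermitian line bundle on which $c$ acts
antilinearly, and we need an invariant unit section. The bundle is
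equivariantly trivial over $\Delta$ and over $\Delta'$. Choose an invariant
unit section over $\Delta$, extend it over one band of each pair, and carry it
to the other band by $c$. On $\partial\Delta'$ it becomes a map
$f\colon S^1\to S^1$ with $f(\bar u)=\overline{f(u)}$, of degree
$\pm[\Sigma]^2=0$. Hence $f=\pm e^{i\varphi}$ for a real function $\varphi$
with $\varphi(\bar u)=-\varphi(u)$. Extending $\varphi$ over $\Delta'$ with the
same symmetry completes the section.
\end{proof}

Fix such neighbourhoods and define
\[
X=Y\#_\Sigma Z .
\]
Additivity of the Euler characteristic and the signature gives
\begin{equation}\label{eq:numbers}
\chi(X)=0+2-2\chi(\Sigma)=6,\qquad \sigma(X)=-2 .
\end{equation}

\begin{thm}\label{thm:exotic}
The manifold $X\#\CPb$ is not diffeomorphic to $\CP\#4\CPb$.
\end{thm}

The proof is in Section~\ref{sec:exotic}. We first identify the quotient.

\begin{prop}\label{prop:quotient}
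The quotient $X/c$ is diffeomorphic to $S^4$.
\end{prop}

\begin{proof}
Each of the two blow-ups changes the quotient by a connected sum with
$\CPb/c=S^4$. By Lemma~\ref{lem:block} we can thus write $N_1/c$, $N_2/c$ and
$Z/c$ as the boundaries of copies $V_1,V_2,V_3$ of $S^1\times B^4$. Let $t_j$
be the generator of $\pi_1(V_j)$ given by the core of $T_j/c$.

Consider either of our sums $X_1\#_SX_2$, and suppose that $X_1/c=\partial V$
and $X_2/c=\partial V'$, where $V$ and $V'$ are copies of $S^1\times B^4$. Put
$H=(S\times D)/c$. The gluing map $(s,u)\mapsto(s,\bar u)$ extends
equivariantly over $S\times D$, so
\[
(X_1\#_SX_2)/c=\partial\bigl(V\cup(H\times[0,1])\cup V'\bigr).
\]
Each $k$-handle of $H$ contributes a $(k+1)$-handle to this five-manifold. By
Lemma~\ref{lem:nbhd}(a), the five-manifold is $V\natural V'$ with one
two-handle for each M\"obius band of $S/c$. If the core of the band represents
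$\gamma\in\pi_1(V)$ and $\gamma'\in\pi_1(V')$, then the attaching circle
represents $\gamma\gamma'^{-1}$ in
$\pi_1(\partial(V\natural V'))=\ZZ*\ZZ$. Homotopic links in a four-manifold are
isotopic. Hence two-handles attached along the generators of distinct factors
cancel the corresponding one-handles, whatever their framings.

In the first sum the core of $F_1/c=T_2/c$ gives
$(\gamma,\gamma')=(1,t_2)$. One cancellation shows that $Y/c$ bounds a copy of
$S^1\times B^4$ whose fundamental group is generated by $t_1$. In the second
sum, the first half of $\Sigma$ comes from $T_1$ and $F_3$, and gives
$(t_1,1)$. The second half comes from $F_2$ and $T_3$, and gives $(1,t_3)$.
Both one-handles cancel, so $X/c=\partial B^5$.
\end{proof}

\section{Fundamental group calculations}\label{sec:groups}

Let $m=\{s\}\times\partial D$ be the meridian in a sum $X_1\#_SX_2$. Collapsing
$S\times\partial D$ to $S$ maps the sum onto the union $X_1\cup_SX_2$. By the
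Seifert--van Kampen theorem this map induces an isomorphism
\begin{equation}\label{eq:vk}
\pi_1(X_1\#_SX_2)/\langle\!\langle m\rangle\!\rangle\cong\pi_1(X_1\cup_SX_2).
\end{equation}

\begin{prop}\label{prop:pi1}
The manifold $X$ is simply connected.
\end{prop}

\begin{proof}
An exceptional sphere of $Z$ meets $\Sigma$ transversely in one point, so the
meridian of $\Sigma$ is null-homotopic in $X$. By \eqref{eq:vk}, $\pi_1(X)$ is
the pushout of $\pi_1(Y)\leftarrow\pi_1(\Sigma)\to\pi_1(Z)$.

In $Z$ the circle $\delta\subset\Sigma$ lies in a ball about $p$, so we may
kill $\delta$ in all three groups without changing the pushout. In $Y$ this
circle is the meridian of the first sum. Applying \eqref{eq:vk} again, the
diagram becomes
\[
\pi_1(N_1\cup_EN_2)\longleftarrow\pi_1(E\vee E)\longrightarrow\pi_1(N_3),
\]
where the wedge is included as $T_1\vee F_2$ on the left and as $F_3\vee T_3$
on the right. Thus $G=\pi_1(X)$ is the fundamental group of the union of the
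three blocks with $F_j=T_{j+1}$ for $j\in\ZZ/3$. We base it at their common
point $p$.

Write $\lambda_j\in G$ for the image of $\lambda\in\Lambda=\pi_1(T_j)$, and
$A_j$ for the abelian subgroup formed by these elements. By \eqref{eq:piN}, the
subgroups $A_j$ generate $G$, subject to the cyclically symmetric relations
\[
\lambda_j\,\mu_{j+1}\,\lambda_j^{-1}=(\theta(\lambda)\mu)_{j+1}
\qquad(\lambda,\mu\in\Lambda).
\]
Let $\kappa=\eta+\bar\eta=\sqrt3$. Then $\eta$ and $\kappa$ generate $\Lambda$,
and $\zeta\kappa=3\eta-\kappa$. The values of $\theta$ on $\kappa$,
$\zeta\kappa$ and $\eta$ are $1$, $-1$ and $\zeta$. Put $u_j=\kappa_j$,
$v_j=(\zeta\kappa)_j$ and $a_j=\eta_j$. Using $\zeta^{-1}=1-\zeta$, we obtain:
\begin{enumerate}
\item[(i)] $u_j$ commutes with every element of $A_{j+1}$;
\item[(ii)] $v_j$ conjugates every element of $A_{j+1}$ to its inverse;
\item[(iii)] $a_ju_{j+1}a_j^{-1}=v_{j+1}$ and
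  $a_j^{-1}u_{j+1}a_j=u_{j+1}v_{j+1}^{-1}$;
\item[(iv)] $a_j^3=u_jv_j$.
\end{enumerate}

By (i), $u_1$ commutes with $a_2$ and with $u_3$, hence with
$v_3=a_2u_3a_2^{-1}$. But $v_3$ inverts $u_1$, so $u_1^2=1$. Symmetry and (iii)
give $u_j^2=v_j^2=1$ for all $j$.

It follows from (i) and (ii) that $v_1$ commutes with $u_3$ and $v_3$, while it
inverts $a_2$. Conjugating $a_2u_3a_2^{-1}=v_3$ by $v_1$ therefore gives
$a_2^{-1}u_3a_2=v_3$. Comparing with (iii), we find $u_3=v_3^2=1$. Hence
$u_j=v_j=1$ for all $j$.

Now (ii) gives $a_j^2=1$ and (iv) gives $a_j^3=1$. So $a_j=1$, and $G$ is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B\subset X/c=S^4$ be the branch surface. Let $\Pi$ be the quotient of
$\pi_1(S^4-B)$ by the normal closure of the squares of all meridians. The
complement of the fixed set in $X$ is a double cover of $S^4-B$, and putting
the fixed set back kills exactly these squares. So $\pi_1(X)$ is a subgroup of
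index two in $\Pi$, and Proposition~\ref{prop:pi1} gives $\Pi\cong\ZZ_2$. In
particular $H_1(S^4-B;\ZZ_2)\cong\ZZ_2$, so $B$ is connected by Alexander
duality.

For a double cover of $S^4$ branched along $B$ we have $\chi(X)=4-\chi(B)$, and
the $G$-signature theorem gives $e(B)=-2\sigma(X)$ for the normal Euler number
\cite{Massey1}. By \eqref{eq:numbers}, $\chi(B)=-2$ and $e(B)=4$. Therefore
\[
R=B\#P_+
\]
is a copy of $5\RP$ with Euler number $6$.

The group of a connected sum of surfaces is the free product of their groups
with the meridians identified. The group of $P_+$ is $\ZZ_2$, generated by a
meridian, so
\[
\pi_1(S^4-R)\cong\Pi\cong\ZZ_2 .
\]
Finally, the double branched covers of $R$ and of $P_-\#4P_+$ are $X\#\CPb$ and
$\CP\#4\CPb$. A smooth isotopy between the surfaces would make these manifolds
diffeomorphic, which Theorem~\ref{thm:exotic} excludes.
\end{proof}

\begin{rem}
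It follows that $B\cong4\RP$ is itself not smoothly standard. We make no claim
about the group of its complement.
\end{rem}

\section{Proof of exoticness via the canonical class}\label{sec:exotic}

We use two standard results. Neither involves the involution, which plays no
further role.

The first is Gompf's symplectic sum \cite[\S1, Theorem 1.4]{Gompf}. Suppose
that $S$ is a symplectic surface of square zero in each of two closed
symplectic four-manifolds $X_1$ and $X_2$, with the same orientation and area
in both. Then $X_1\#_SX_2$, formed with any choice of framings, has a
symplectic form for which a parallel copy of $S$ is symplectic. If symplectic
surfaces $S_1\subset X_1$ and $S_2\subset X_2$ meet $S$ orthogonally in the
same single point, the form can be chosen so that $S_1\#S_2$ is symplectic.

The second is due to Li and Liu \cite{LL}, and rests on Taubes' computation of
the Seiberg--Witten invariant of the canonical class \cite{Taubes}; see also
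\cite[\S2]{Park}. For $2\le k\le9$, every symplectic form $\omega$ on
$\CP\#k\CPb$ has canonical class $K$ with $K\cdot[\omega]<0$.

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Gompf's theorem, applied to the flat K\"ahler forms on $N_1$ and $N_2$, makes
$Y$ symplectic with $\Sigma$ as a symplectic surface. Rescale the K\"ahler form
of $Z$ so that $\Sigma$ has the same area in $Z$ as in $Y$. A second
application makes $X$ symplectic, with a symplectic parallel copy of $\Sigma$.
Blow up a point off this copy, and let $\omega$ and $K$ be the symplectic form
and canonical class of $X\#\CPb$.

This manifold is simply connected with $\chi=7$ and $\sigma=-3$, so
$b_2^+=1$ and $K^2=2\chi+3\sigma=5$. The class $[\Sigma]$ has square zero and
$[\omega]\cdot[\Sigma]>0$, and the adjunction formula gives $K\cdot[\Sigma]=2$.

Since $b_2^+=1$, the real classes of positive square form two opposite convex
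cones. They are told apart by the sign of the pairing with any nonzero class of
square zero, and two classes in the same cone pair positively. Both $K$ and
$[\omega]$ have positive square and pair positively with $[\Sigma]$. Hence
$K\cdot[\omega]>0$, which is impossible on $\CP\#4\CPb$.
\end{proof}

\end{document}
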